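\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title{Extremal Families of Rational Curves and Geometric Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14M22, 14L24, 32C15}

\begin{document}

\begin{abstract}
We show that a covering family of rational curves which spans an extremal ray need not have a geometric quotient. For every $d\ge2$, we construct a projective manifold of Picard number two with a covering family of lines of anticanonical degree $d$ which is extremal, and whose quotient is an algebraic space but not a scheme. The same construction gives an extremal quasi-unsplit family with no quotient even among complex spaces. We also prove, in any dimension, a necessary and sufficient condition for a quasi-unsplit family to have a quotient as an algebraic space.
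\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

\subsection{Background}

All varieties are defined over $\mC$. Let $X$ be a smooth projective variety. A \textit{family of rational curves} on $X$ is an irreducible closed subset $V\subset\mathrm{Chow}(X)$ which parameterizes connected $1$-cycles with rational components. It is \textit{covering} if these cycles cover $X$, and \textit{unsplit} if they are all irreducible and reduced. It is \textit{quasi-unsplit} if all their components are numerically proportional.

Two points are \textit{$V$-equivalent} if a connected chain of cycles of $V$ joins them. The equivalence classes are called the \textit{$V$-classes}. A \textit{geometric quotient} for $V$ is a morphism from $X$ onto a normal space whose fibers are exactly the $V$-classes. Traditionally the target is required to be projective. We also allow algebraic spaces and complex spaces, and always say which is meant.

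By Campana \cite{Ca} (see also \cite[IV.4.16]{Ko}), such a quotient exists on a dense open subset of $X$. Bonavero, Casagrande and Druel \cite{BCD} studied two problems for a covering quasi-unsplit family $V$:
\begin{itemize}
\item Does $[V]$ span an extremal ray of $\overline{\mathrm{NE}}(X)$?
\item Does $V$ have a projective geometric quotient?
\end{itemize}
A projective geometric quotient is the contraction of the ray of $[V]$, so the second property implies the first. Both are proved in \cite{BCD} when a general $V$-class has codimension at most three, and when $X$ is toric. A geometric quotient also exists for an unsplit family of free curves \cite{Wa}. Extremality of covering lines of large anticanonical degree is studied in \cite{BSW,NO}.

This paper is about the second problem. If $[V]$ is extremal, its contraction is the only candidate for a projective quotient. It then remains to decide whether each fiber of the contraction is a single $V$-class.

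\subsection{Main result}

The answer is negative, already for lines.

\begin{thm}\label{thm:main}
The following assertions hold.

\smallskip\noindent $(1)$ Let $d\ge2$, and let $a\ge3d-1$ be even. There is a smooth projective variety $X\subset\mP^N$ of dimension $2a+d-2$ and Picard number two, with a covering family $V$ of lines of anticanonical degree $d$, such that $[V]$ spans an extremal ray but $V$ has no projective geometric quotient. This family has a geometric quotient which is a smooth proper algebraic space and not a scheme (Proposition \ref{prop:lines}).

\smallskip\noindent $(2)$ There is a smooth projective $14$-fold $X$ of Picard number two, with a covering quasi-unsplit family $V$, such that $[V]$ spans an extremal ray but no holomorphic map from $X$ to a complex space has the $V$-classes as its fibers (Proposition \ref{prop:none}).
\end{thm}

In both cases a general fiber of the contraction is a projective space, and $V$ is the whole irreducible component of $\mathrm{Chow}(X)$ containing its lines.

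The base $W$ of the contraction is a linear section of a moduli space of Kronecker modules. Its class group is cyclic, but its singularities have small analytic resolutions. We construct $X$ from the kernel of a map of equivariant vector bundles. The weights are chosen so that $X$ locally factors through one of these resolutions.

Cutting a GIT quotient to avoid its deeper strata is the method of Godeaux and Serre, used in a related setting by Ottem and Rennemo \cite{OR}. Locally, our varieties are projectivizations of B\u anic\u a sheaves \cite{BW}. Numerically trivial exceptional loci go back to Hironaka; see \cite{KS} for non-projective resolutions of quiver varieties.

\subsection{Quotients as algebraic spaces}

The two examples behave differently once algebraic spaces are allowed. The next result says exactly when such a quotient exists.

\begin{thm}\label{thm:crit}
Let $V$ be a covering quasi-unsplit family on a smooth projective variety $X$. Let $\mu\colon\wt X\to X$ be a resolution of the rational quotient map as in Subsection \ref{sub:res}. The following are equivalent.

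\smallskip\noindent $({\rm a})$ $V$ has a geometric quotient which is a proper algebraic space.

\smallskip\noindent $({\rm b})$ The $V$-classes are the fibers of a holomorphic map to a complex space.

\smallskip\noindent $({\rm c})$ Each $\mu$-exceptional prime divisor $S$ has a holomorphic map $h_S\colon S\to T_S$ which contracts exactly those irreducible curves whose $\mu$-images lie in a $V$-class.
\end{thm}

Condition (c) concerns each divisor separately. It does not assume that the $V$-classes are closed; this is part of the conclusion. For instance, (c) holds if the indeterminacy locus lies in finitely many $V$-classes, since then each $T_S$ can be a point.

The proof applies the tie-breaking method of Kawamata and Shokurov to cohomology with compact supports. It ends with Fujiki's contraction theorem, as do arguments in the K\"ahler minimal model program \cite{HP}.

\subsection*{Notation and Conventions}
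\begin{itemize}
\item $\mP(R)$ is the space of one-dimensional subspaces of $R$.
\item Complex spaces are Hausdorff. In Section \ref{sec:crit}, sheaves and neighborhoods are analytic.
\item For a representation $R$ of $\mC^*$, we denote by $R_k$ the subspace of weight $k$.
\end{itemize}

\section{\textbf{Existence of quotients}}\label{sec:crit}

\subsection{Generalities on the rational quotient}\label{sub:res}

Let $V$ be covering and quasi-unsplit. Since $V$ is proper, the pairs of points joined by a chain of at most $k$ cycles form a closed subset of $X\times X$. Every curve contained in a $V$-class is numerically proportional to $[V]$ \cite[IV.3.13.3]{Ko}. Some component of a general cycle of $V$ is free, so $K_X\cdot V<0$.

Take the closure in $\mathrm{Chow}(X)$ of the family of general $V$-classes, and normalize it and its universal family, as in \cite{Ca,BCD}. We obtain normal projective varieties and morphisms
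\[
X\xleftarrow{\ e\ }Z\xrightarrow{\ \pi\ }Y.
\]
Here $e$ is birational, $(e,\pi)$ is finite, and $\pi$ is equidimensional with connected fibers. Let $B\subset X$ be the locus over which $e$ is not an isomorphism. Each set $\Lambda_y:=e(\pi^{-1}(y))$ lies in a $V$-class, and each cycle of $V$ lies in some $\Lambda_y$. A general $\Lambda_y$ is a $V$-class disjoint from $B$.

Following \cite{BCD}, take a very ample divisor $A$ on $Y$ and set
\[
D:=e_*\pi^*A,\qquad E:=e^*D-\pi^*A.
\]

\begin{lem}\label{lem:E}
We have $D\cdot V=0$. The divisor $E$ is effective, and its support is $e^{-1}(B)$, which is a union of $\pi$-fibers. The set $B$ is a union of $V$-classes, and the other $V$-classes are the sets $\Lambda_y$ with $y\notin\pi(E)$.
\end{lem}

\begin{proof}
A general cycle of $V$ lies in a general $\Lambda_y$, which misses $B$. Hence $D\cdot V=0$. Since $E$ is $e$-exceptional and $-E$ is $e$-ample, the negativity lemma shows that $E$ is effective with support $e^{-1}(B)$. For a curve $C$ in a $\pi$-fiber, we have $E\cdot C=D\cdot e_*C=0$. So a $\pi$-fiber which meets $E$ lies in $E$. The last assertion follows because every cycle of $V$ lies in some $\Lambda_y$.
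\end{proof}

Let $\mu\colon\wt X\to X$ be a log resolution of the base ideal of $e_*\pi^*|A|$, obtained by smooth blow-ups over $B$. It factors through $Z$. Let $F$ be the pull-back of $E$ to $\wt X$. Its support is the exceptional locus $\mu^{-1}(B)$, and $\mu^*D-F$ is nef.

In Theorem \ref{thm:crit}, the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For the rest of this section we assume (c). By Stein factorization, we may assume that $T_S$ is normal and that $h_S$ is surjective with connected fibers. Then $\mu$ maps each fiber of $h_S$ into a $V$-class.

\subsection{A vanishing lemma}

Choose an ample $\mQ$-divisor $H$ on $X$ with $(K_X+H)\cdot V=0$. Choose a $\mQ$-divisor $\Theta$, with the same support as $F$ and with coefficients in $(0,1)$, such that $\mu^*H-\Theta$ is ample. After perturbing $\Theta$, we may assume that for each $c\ge0$ at most one component of $F$ has an integer coefficient in
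\[
\Delta_c:=cF+\Theta-K_{\wt X/X}.
\]
As $c$ increases from $0$, the divisor $-\lfloor\Delta_c\rfloor$ runs through a sequence
\[
N_0=K_{\wt X/X},\qquad N_i=N_{i-1}-S_i\quad(i\ge1),
\]
where each $S_i$ is a prime component of $F$. For any $k$, we have $N_l\le-kF$ for $l\gg0$.

Put $J_l:=\mu_*\sO(N_l)\subset\sO_X$. Since $-cF-\Theta$ is $\mu$-ample, Kawamata--Viehweg vanishing gives $R^1\mu_*\sO(N_l)=0$. Thus
\begin{equation}\label{eq:push}
\mu_*\bigl(\sO(N_0)/\sO(N_l)\bigr)=\sO_X/J_l.
\end{equation}

\begin{lem}\label{lem:van}
For $S=S_i$, we have $R^1h_{S*}\sO_S(N_{i-1})=0$.
\end{lem}

\begin{proof}
Let $c$ be the value at which the $i$-th jump occurs. The fractional part $\{\Delta_c\}$ does not contain $S$, and $N_{i-1}|_S-K_S-\{\Delta_c\}|_S$ is the restriction of
\[
(\mu^*H-\Theta)+c(\mu^*D-F)-\mu^*(K_X+H+cD).
\]
The sum of the first two terms is ample. The last term is numerically trivial on the fibers of $h_S$. So this divisor is $h_S$-ample. Apply Kawamata--Viehweg vanishing for projective morphisms of complex spaces \cite[Thm.~3.7]{Na}.
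\end{proof}

Fix a $V$-class $\Phi\subset B$ and put $\wt\Phi:=\mu^{-1}(\Phi)$. A \textit{piece} is a fiber of some $h_S$ which is contained in $\wt\Phi$. The pieces cover $\wt\Phi$. By (c), a projective subvariety of $\wt\Phi\cap S$ has finite image in $T_S$. Hence any projective subvariety of $\wt\Phi$, and in particular any piece, meets only finitely many pieces.

We give $\wt\Phi$ the topology in which a subset is closed if its intersection with every piece is closed. This space is locally compact and Hausdorff. Each compact subset lies in finitely many pieces, and the inclusion $\iota\colon\wt\Phi\to\wt X$ is continuous.

For a sheaf $\mathcal G$ on $\wt X$, write $H^q_c(\mathcal G):=H^q_c(\wt\Phi,\iota^{-1}\mathcal G)$. The space $\iota^{-1}(S)$ is the disjoint union of the pieces $h_S^{-1}(t)$. So if $\mathcal G$ is a sheaf on $S$, then
\[
H^q_c(\mathcal G)=\bigoplus_{t\in h_S(\wt\Phi\cap S)}(R^qh_{S*}\mathcal G)_t.
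\]
By Lemma \ref{lem:van} and induction, $H^1_c(\sO(N_i)/\sO(N_l))=0$ for $l\ge i$. Therefore
\begin{equation}\label{eq:lift}
H^0_c\bigl(\sO(N_{i-1})/\sO(N_l)\bigr)\longrightarrow H^0_c\bigl(\sO_{S_i}(N_{i-1})\bigr)
\quad\text{is surjective.}
\end{equation}

\subsection{Functions near a class}

In this subsection, $l$ is any index with $N_l\le-F$. The zero set of $J_l$ is then $B$.

\begin{lem}\label{lem:closed}
The class $\Phi$ is closed, and there are only finitely many pieces.
\end{lem}

\begin{proof}
Let $i$ be the first index such that $S=S_i$ meets $\wt\Phi$ and has coefficient $0$ in $N_{i-1}$. Then $N_{i-1}$ is effective near any piece $P$ of $S$. So the constant function $1$ is a section of $\sO_S(N_{i-1})$ near $P$. Extend it by zero on the other pieces of $S$, and lift it by \eqref{eq:lift} to
\[
\sigma\in H^0_c(\sO(N_{i-1})/\sO(N_l))\subset H^0_c(\sO(N_0)/\sO(N_l)).
\]
By \eqref{eq:push} and proper base change, $\sigma$ defines a germ of a section of $\sO_X/J_l$ along each projective subvariety of $\Phi$. Its value is constant on each cycle of $V$ in $\Phi$, and hence on $\Phi$. This value is $1$, as we see at the points of $\mu(P)$.

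Therefore the support of $\sigma$ meets $\mu^{-1}(x)$ for every $x\in\Phi$. Since the support is compact, $\Phi$ is the image of finitely many pieces. So $\Phi$ and $\wt\Phi$ are projective.
\end{proof}

\begin{lem}\label{lem:fun}
There are sections $\varphi_1,\dots,\varphi_k$ of $\sO_X/J_l$ near $\Phi$ whose common zero set in $B$ is $\Phi$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the set of germs along $\Phi$ of sections of $\sO_X/J_l$ which vanish on $\Phi$. For a piece $P=h_S^{-1}(t)$, each element of $\mathfrak m$ induces a germ in $\sO_{T_S,t}$. Let $\Xi_P$ be the germ at $t$ of their common zero set. Finitely many elements of $\mathfrak m$ suffice to define all the $\Xi_P$. So it is enough to show that $\Xi_P=\{t\}$ for every $P$.

Call $P$ \textit{bad} if this fails. Suppose that a bad piece exists. Let $i$ be the first index such that $S=S_i$ has a bad piece $P=h_S^{-1}(t)$ and has coefficient $0$ in $N_{i-1}$. Let $S'$ be any component with negative coefficient in $N_{i-1}$. By the choice of $i$, it has no bad piece.

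We claim that $\Xi_P\cap h_S(S\cap S')\subset\{t\}$ as germs. Otherwise there are points $z_n\in S\cap S'$ with $h_S(z_n)\in\Xi_P\setminus\{t\}$ which converge to a point of $P$. The limit lies in a piece $P'$ of $S'$. The chosen elements of $\mathfrak m$ vanish at $z_n$, and $P'$ is not bad. Hence $z_n\in P'$ for $n\gg0$. This gives infinitely many pieces of $S$, contrary to Lemma \ref{lem:closed}.

By the claim, there is $\psi\in\sO_{T_S,t}$ which vanishes at $t$ and on all these sets $h_S(S\cap S')$, but not on $\Xi_P$. For $r\gg0$, the function $h_S^*\psi^r$ is a section of $\sO_S(N_{i-1})$ near $P$. By \eqref{eq:lift} and \eqref{eq:push}, it comes from a germ of a section of $\sO_X/J_l$ along $\Phi$. This germ is constant on $\Phi$ with value $\psi(t)^r=0$, so it lies in $\mathfrak m$. It does not vanish on $\Xi_P$, a contradiction.
\end{proof}

Put $\varphi=(\varphi_1,\dots,\varphi_k)$. Since $\varphi^{-1}(0)=\Phi$ is compact, $\Phi$ has arbitrarily small neighborhoods $\Omega$ in $B$ on which $\varphi$ is a proper map to a ball. Near each piece, $\varphi\circ\mu$ is the composite of $h_S$ and a map with finite fibers.

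It follows that, for small $\Omega$, the set $\mu^{-1}(\Omega)\cap S$ is a union of $h_S$-fibers for every $S$. Thus $\Omega$ is a union of $V$-classes, and each fiber of $\varphi$ is a finite union of $V$-classes. The classes are compact and connected, so
\begin{equation}\label{eq:comp}
\text{the $V$-classes in $\Omega$ are the connected components of the fibers of $\varphi$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}

We use the following result.

\begin{thm}[{Fujiki \cite[Thm.~2]{Fu}}]\label{thm:fujiki}
Let $C$ be an effective Cartier divisor on a complex space $U$, and let $h\colon C\to T$ be proper and surjective. Assume that $\sO_C(-C)$ is $h$-ample and that $R^1h_*\sO_C(-kC)=0$ for all $k>0$. Then there is a proper holomorphic map $U\to U'$ which restricts to $h$ on $C$ and maps $U\setminus C$ isomorphically onto $U'\setminus T$.
\end{thm}

Since $\pi$ is equidimensional, general hypersurfaces of large degree cut out a subvariety of $Z$ which is finite and surjective over $Y$. Taking a normalization and a Galois closure, we get a finite Galois cover $\rho\colon Y'\to Y$ with group $\Gamma$ and a $Y$-morphism $Y'\to Z$.

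Let $E'$ be the pull-back of $E$ to $Y'$. Let $E_Y$ be its norm, which is the Cartier divisor on $Y$ with $\rho^*E_Y=\sum_{\gamma\in\Gamma}\gamma^*E'$. By Lemma \ref{lem:E}, $E_Y$ has support $\pi(E)$, and $E'$ and $\rho^*E_Y$ have the same support.

The sets $\Psi=\pi(e^{-1}(\Phi))$, where $\Phi$ runs over the $V$-classes, form a partition of $Y$ into compact connected subsets. Outside $E_Y$ they are points. Fix $\Phi\subset B$. Since $D$ is numerically trivial on $\Phi$, we have $-E_Y\cdot C=|\Gamma|\,A\cdot C$ for each curve $C\subset\Psi$. So $-E_Y$ is ample on $\Psi$.

Given $m\ge1$, choose $l$ so large that $J_l\cdot\sO_{Y'}\subset\sO_{Y'}(-m\rho^*E_Y)$. Pull back the sections of Lemma \ref{lem:fun} to $Y'$ and average them over $\Gamma$. We obtain holomorphic functions on the scheme $mE_Y$ near $\Psi$. Their value at $y$ is the value of $\varphi$ on $\Lambda_y$. By \eqref{eq:comp}, Stein factorization gives a proper map $h_m$, defined on a neighborhood of $\Psi$ in $mE_Y$, whose fibers are the members of our partition. In particular, any two of the $h_m$ agree near $\Psi$ as maps of topological spaces.

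After shrinking, $\sO_{E_Y}(-E_Y)$ is $h_1$-ample. By Serre vanishing there is $m$ such that, on a fixed smaller neighborhood, $R^1h_{1*}\sO_{E_Y}(-jE_Y)=0$ for all $j\ge m$. For $k>0$, the sheaf $\sO_{mE_Y}(-kmE_Y)$ is filtered by these sheaves. So Theorem \ref{thm:fujiki} applies to $mE_Y$ and $h_m$ on a neighborhood of $\Psi$ in $Y$.

Let $q_Y\colon Y\to Q$ be the topological quotient by the partition. We have shown that $(Q,q_{Y*}\sO_Y)$ is locally a normal complex space. It is Hausdorff, since the members of the partition are compact and have bases of saturated neighborhoods. It is compact and bimeromorphic to $Y$, hence a proper algebraic space \cite[Thm.~7.3]{Ar}. Finally, $q_Y\circ\pi$ is constant on the fibers of $e$. It therefore descends to a morphism $X\to Q$, which is the required quotient. \qed

\section{\textbf{Extremal contractions over Kronecker moduli}}\label{sec:con}

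\subsection{The base}

Let $a\ge6$ be even, and put $n=(a+4)/2$. Let $U',U$ be $3$-dimensional vector spaces. The group $G=(\mathrm{GL}(U')\times\mathrm{GL}(U))/\mC^*$ acts on $\Hom(U',U)^{\oplus n}$. Let $M$ be the projective moduli space of semistable Kronecker modules of this dimension \cite{Ki}. It is normal of dimension $9n-17$, and it is the union of three loci:
\begin{itemize}
\item the stable locus, over which $G$ acts freely;
\item the smooth locus $M_1$ of sums of stable modules of dimensions $(1,1)$ and $(2,2)$, which has dimension $(n-1)+(4n-7)$ and codimension $2a-1$;
\item the closed locus of sums of three modules of dimension $(1,1)$, which has dimension $3n-3$ and codimension $3a-2$.
\end{itemize}

At a point of $M_1$, the stabilizer is $\mC^*$, and it acts on $U$ with weights $(1,0,0)$. The two $\mathrm{Ext}^1$ groups between the summands have dimension $2n-4=a$. So the Luna slice is the sum of the tangent space of $M_1$, a space $\mC^a$ of weight $1$, and a space $\mC^a$ of weight $-1$ \cite{Lu,AL}.

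Fix a projective embedding of $M$. For $\varepsilon\in\{0,1\}$, let $W\subset M$ be a general linear section of dimension $2a-1+\varepsilon$. It is normal and misses the third locus. The set $\Sigma:=W\cap M_1$ is nonempty, smooth and projective of dimension $\varepsilon$. Let $\varpi\colon\sW\to W$ be the inverse image of $W$ in the semistable locus. It is smooth by Bertini's theorem.

At $w\in\Sigma$, the slice of $\sW$ has coordinates
\[
(t,x,y)\in\mC^{\varepsilon}\oplus\mC^a\oplus\mC^a\quad\text{of weights}\quad(0,1,-1).
\]
By Luna's theorem, an analytic neighborhood of $w$ is identified with a neighborhood of the origin in the quotient of the slice. This quotient has coordinates $t$ and $x_iy_j$. Over this neighborhood, $G$-equivariant constructions on $\sW$ become $\mC^*$-equivariant constructions on the slice. A point of the slice is stable if and only if $x\ne0$ and $y\ne0$.

\begin{lem}\label{lem:cl}
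The group $\Cl(W)$ is cyclic.
\end{lem}

\begin{proof}
The stable locus of $M$ is a free quotient of an open subset of a vector space. So its Picard group, which is $\Cl(M)$, is generated by the characters of $G$. These form a cyclic group. By \cite[Thm.~1]{RS}, the class group of a normal projective variety of dimension at least four does not change on passing to a general hyperplane section.
\end{proof}

\subsection{The equations}

We use two sets of data. In Case I, $d\ge2$ is arbitrary.

\begin{center}
\medskip
Table 1\\[3pt]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & Case I & Case II\\
\hline\hline
$\varepsilon$ & $0$ & $1$\\ \hline
$a$ & even, $a\ge3d-1$ & $6$\\ \hline
$R$ & $\mathfrak{sl}(U)^{\oplus2d}$ & $U^{\oplus3}$\\ \hline
$R'$ & $(\mathrm S^3U^*\otimes\det U)^{\oplus d}\oplus\mC^{5d}$ & $\mathrm S^2U^*\otimes\det U$\\ \hline
$\mathcal L$ & $\sO_{\mP(R)}(1)$ & $\sO_{\mP(R)}(3)\otimes\det U$\\ \hline
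$\dim(R_1,R_0,R_{-1},R_{-2})$ & $(4d,8d,4d,0)$ & $(3,6,0,0)$\\ \hline
$\dim(R'_1,R'_0,R'_{-1},R'_{-2})$ & $(4d,8d,2d,d)$ & $(3,2,1,0)$\\ \hline
$(d,j,\nu)$ & $(d,d,-1)$ & $(3,1,0)$\\ \hline
\end{tabular}
\medskip
\end{center}

The weights refer to the stabilizer at a point of $\Sigma$. In both cases, $d=\dim R-\dim R'$, the integer $\nu$ is the lowest weight of $R$, and $j=\dim R'_{\nu-1}$. The group $G$ acts on $\Hom(R,R')$, on $\mP(R)$ and on $\mathcal L$.

Let $\mathcal H$ be the coherent sheaf $(\varpi_*\sO_{\sW}\otimes\Hom(R,R'))^G$ on $W$. Choose $m\gg0$, so that $\mathcal H(m)$ is globally generated, and let $s$ be a general section. Define $f\colon X\to W$ to be the GIT quotient, relative to $W$ and with respect to $\mathcal L$, of
\[
\mathcal X:=\{(v,[r])\in\sW\times\mP(R)\mid s(v)r=0\}.
\]
Then $X$ is projective. Over $W\setminus\Sigma$, its fibers are the spaces $\mP(\ker s(v))$.

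On the slice at $w\in\Sigma$, the map $s(0)$ is a direct sum of blocks $s_k\colon R_k\to R'_k$. The blocks with $k>\nu$ are square. We call $w$ \textit{regular} if they are invertible. Put $K:=\ker s_\nu$. The terms of $s$ which are linear in $y$ and in $x$ give bilinear maps
\[
c\colon\mC^a\times K\to R'_{\nu-1},\qquad b\colon\mC^a\times K\to\operatorname{coker}s_{\nu+1},
\]
respectively.

\begin{lem}\label{lem:gen}
The following assertions hold.

\smallskip\noindent $(1)$ At every $w\in\Sigma$, the block $s_\nu$ is surjective, so that $\dim K=d+j$. For every nonzero $p\in K$, the map $c(\cdot,p)$ is surjective.

\smallskip\noindent $(2)$ In Case I, every point of $\Sigma$ is regular.

\smallskip\noindent $(3)$ In Case II, the non-regular points form a nonempty finite set. At each of them, $s_1$ has corank one and $b$ has rank four.
\end{lem}

\begin{proof}
The maximal ideal of $w$ is generated by $t$ and the $x_iy_j$. So the fiber of $\mathcal H$ at $w$ surjects onto the space of equivariant constant terms and terms linear in $x$ or $y$. It therefore suffices to exclude conditions of codimension greater than $\varepsilon$ in this space.

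The block $s_\nu$ fails to be surjective in codimension $d+j+1$. For fixed $p\ne0$, the map $c(\cdot,p)$ fails to be surjective in codimension $a-j+1$. Letting $[p]$ vary gives codimension at least
\[
(a-j+1)-(d+j-1).
\]
This is at least $1$ in Case I and equals $3$ in Case II. We obtain (1). A square block is singular in codimension one, which gives (2) and the finiteness in (3).

In Case II, $s_1$ has corank at least two in codimension four. The condition that $s_1$ has corank one and the $6\times4$ matrix $b$ has rank less than four also has codimension four. Finally, $\det s_1$ is a section of the twist by $\sO(3m)$ of a fixed line bundle on the projective curve $\Sigma$. It has a zero because $m\gg0$.
\end{proof}

\subsection{Local descriptions}

\begin{lem}\label{lem:reg}
Let $w\in\Sigma$ be regular. Over a neighborhood of $w$, we have
\begin{equation}\label{eq:reg}
X=\Bigl\{(t,x,y,[p])\Bigm| x\ne0,\ [p]\in\mP(K),\ \sum_iy_ic_i(p)=0\Bigr\}\Big/\mC^*.
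\end{equation}
Here the $c_i\colon K\to R'_{\nu-1}$ have invariant functions as entries, and their values at the origin define $c$. The fiber $f^{-1}(w)$ is $\mP^{a-1}\times\mP(K)$. Along this fiber, $X$ is smooth of dimension $\dim W+d-1$.
\end{lem}

\begin{proof}
The component $R\to\bigoplus_{k\ge\nu}R'_k$ of $s$ is surjective at the origin. It is thus surjective over a neighborhood of $w$. After shrinking, its kernel is equivariantly isomorphic to the trivial bundle with fiber $K$. The remaining component $K\to R'_{\nu-1}$ has entries of weight $-1$, so it has the form $\sum y_ic_i$.

Consider a monomial of degrees $\alpha,\beta,\gamma$ in $x,y,p$, with $\gamma>0$. It is an invariant section of a power of $\mathcal L$ if and only if $\alpha-\beta=\gamma$ in Case I, or $\alpha-\beta=\gamma/3$ in Case II. Hence the semistable locus is $\{x\ne0\}$. The action on it is free, and \eqref{eq:reg} follows.

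The fiber over $w$ is given by $t=0$ and $y=0$. There the derivative of the equations with respect to $y$ is $c(\cdot,p)$, which is surjective.
\end{proof}

\begin{lem}\label{lem:irr}
In Case II, let $w_0\in\Sigma$ be a non-regular point. Over a neighborhood of $w_0$, the variety $X$ is the free quotient by $\mC^*$ of the set of $(t,x,y,[u:p])$ satisfying
\begin{equation}\label{eq:irr}
\alpha u+\sum_ix_ib_i(p)=0,\qquad \sum_iy_ic_i(p)+\delta(y)u=0,
\end{equation}
\begin{equation}\label{eq:ss}
(x,u)\ne0,\qquad(y,p)\ne0.
\end{equation}
Here $u\in\mC$ has weight $1$, $p\in K\simeq\mC^4$ has weight $0$, and $\delta$ is quadratic in $y$. All coefficients are invariant functions. At the origin, $\alpha=0$, and the $b_i$ and $c_i$ define $b$ and $c$. Moreover, $X$ is smooth of dimension $14$ along $f^{-1}(w_0)$.
\end{lem}

\begin{proof}
Write $R'_1=\operatorname{im}s_1\oplus\mC$. The component $R\to\operatorname{im}s_1\oplus R'_0$ of $s$ is surjective near $w_0$, with kernel $\ker s_1\oplus K$. By their weights, the two remaining equations have the form \eqref{eq:irr}.

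The invariant sections of $\mathcal L^k$ have degree $3k$ in $(u,p)$ and weight $k$. They all vanish if $x=u=0$ or if $y=p=0$. Otherwise one of the monomials $up_i^2$, $x_jp_i^3$, $y_j^2u^3$ is nonzero. This gives \eqref{eq:ss}. The stabilizers are trivial, since $x\neq0$, or $y\ne0$, or both $u$ and $p$ are nonzero.

On the fiber over $w_0$, we have $x=0$ or $y=0$. Suppose that $y=0$, so that $p\ne0$. The differential of the second equation is $c(dy,p)\ne0$. The differential of the first equation in the $x$-directions is $b(dx,p)\ne0$. So the two differentials are independent.

Suppose that $x=0$ and $y\ne0$, so that $u\neq0$. We may take the trivialization of the kernel to have $u$ as a coordinate of $R_1$. For $k=1,0,-1$, the product of any linear map $R_1\to R'_k$ with a monomial of degree $1-k$ in $y$ is equivariant. Hence the values $s(v)r$ fill $R'$ as $s$ varies. By Bertini's theorem, $\mathcal X$ is smooth of the expected dimension at all such points.
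\end{proof}

\subsection{The extremal ray}

Let $W^\circ\subset W\setminus\Sigma$ be the locus where $s$ is surjective. Over it, $f$ is a smooth $\mP^{d-1}$-fibration. Let $V$ be the closure in $\mathrm{Chow}(X)$ of the family of lines in these fibers.

\begin{prop}\label{prop:ray}
The following assertions hold.

\smallskip\noindent $(1)$ $X$ is a smooth projective variety of dimension $2a+d-2+\varepsilon$ and Picard number two.

\smallskip\noindent $(2)$ $V$ is covering and quasi-unsplit, and $-K_X\cdot V=d$. Its class spans an extremal ray, whose contraction is $f$.

\smallskip\noindent $(3)$ If $w\in\Sigma$ is regular, each $V$-class which meets $f^{-1}(w)$ lies in a fiber of the projection $f^{-1}(w)\to\mP^{a-1}$.
\end{prop}

\begin{proof}
(1). Over $W\setminus\Sigma$, the sheaf $\mathcal H(m)$ is a globally generated vector bundle with fiber $\Hom(R,R')$. So $X$ is smooth of the expected dimension there, and $s$ has corank $i$ in codimension $i(d+i)$. With Lemmas \ref{lem:reg} and \ref{lem:irr}, we see that $X$ is smooth of the stated pure dimension.

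The inverse image of the locus of corank $i\ge1$ has codimension $i(d+i-1)\ge2$. The union of the fibers over the regular points has codimension $a-j\ge2$. A non-regular fiber lies in $\{x=0\}\cup\{y=0\}$, so it has dimension at most $6+5-2=9$.

Thus the complement of $f^{-1}(W^\circ)$ has codimension at least two. Hence $X$ is irreducible and $\Pic X=\Pic f^{-1}(W^\circ)$. This group has rank $1+\operatorname{rank}\Cl(W)=2$ by Lemma \ref{lem:cl}.

(2). By (1), all curves contracted by $f$ are numerically proportional. The fibers of $f$ are connected because $W$ is normal. Every cycle of $V$ is contracted by $f$, and a line in $\mP^{d-1}$ has anticanonical degree $d$.

(3). Over a neighborhood of $w$, the coordinates $x$ in \eqref{eq:reg} define a holomorphic map to $\mP^{a-1}$. It contracts the fibers of $f$ over $W^\circ$. It therefore contracts every limit of lines in these fibers. A $V$-class which meets $f^{-1}(w)$ lies in $f^{-1}(w)$, so it is contracted as well.
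\end{proof}

\section{\textbf{Families of lines}}

\begin{prop}\label{prop:lines}
In Case I, the following assertions hold.

\smallskip\noindent $(1)$ $V$ is a family of lines for a projective embedding of $X$. In particular, it is unsplit.

\smallskip\noindent $(2)$ $V$ has no projective geometric quotient.

\smallskip\noindent $(3)$ $V$ has a geometric quotient $g\colon X\to\widehat W$, where $\widehat W$ is a small resolution of $W$. The algebraic space $\widehat W$ is not a scheme.
\end{prop}

\begin{proof}
Near each point of the finite set $\Sigma$, the variety $W$ is the cone over $\mP^{a-1}\times\mP^{a-1}$. Replace each such cone by its small resolution
\[
\{(x,y)\mid x\ne0\}/\mC^*\ \subset\ W\times\mP^{a-1}.
\]
We obtain a Moishezon manifold $\widehat W$, which is a smooth proper algebraic space \cite[Thm.~7.3]{Ar}. By \eqref{eq:reg}, $f$ factors through a morphism $g\colon X\to\widehat W$. All fibers of $g$ are projective spaces.

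(1). The line bundle $\sO_{\mP(R)}(1)$ descends to $X$, since $G$ acts freely on the semistable locus. It is $f$-very ample. This is clear over $W\setminus\Sigma$. Near a point of $\Sigma$, the sections $x_ip_k$ give the Segre embedding of $X\subset W\times\mP^{a-1}\times\mP(K)$. After twisting by $f^*\sO_W(k)$ for $k\gg0$, we obtain a very ample line bundle of degree one on $V$.

(2). Suppose that $q\colon X\to Q$ is a projective geometric quotient. The pull-back of an ample divisor on $Q$ has degree zero on $V$. By Proposition \ref{prop:ray} (2), it has degree zero on every curve in $f^{-1}(w)$, for $w\in\Sigma$. So $f^{-1}(w)$ is a single $V$-class. This contradicts Proposition \ref{prop:ray} (3).

(3). The morphism $g$ contracts the general line of $V$, hence every line of $V$. So each fiber $P$ of $g$ is covered by the lines of $V$ contained in it. By \cite{Ca}, these lines define an almost holomorphic map on $P$ with positive-dimensional fibers. This map is constant, since every divisor on the projective space $P$ meets every curve. So two general points of $P$ are joined by a chain of bounded length, and then so are any two points. Thus $g$ is a geometric quotient.

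Since $\Pic\widehat W=\Cl(W)$ is cyclic, every line bundle on $\widehat W$ has degree zero on the exceptional curves. On a smooth proper scheme, each curve has positive intersection with some divisor: take the complement of an affine open set which meets the curve. Hence $\widehat W$ is not a scheme.
\end{proof}

Together with Proposition \ref{prop:ray}, this proves Theorem \ref{thm:main} (1). The smallest example is a $12$-fold, with $d=2$ and $a=6$.

\section{\textbf{A family without holomorphic quotient}}

We now work in Case II. Fix a non-regular point $w_0\in\Sigma$, and use the coordinates of Lemma \ref{lem:irr}. Let $\Phi_0\subset f^{-1}(w_0)$ be the closed subset given by $t=0$ and $y=0$. It consists of the points $(x,[u:p])$ with
\[
b(x,p)=0,\qquad p\ne0,\qquad(x,u)\ne0.
\]
It is irreducible, since $b$ has rank four.

\begin{lem}\label{lem:collapse}
The variety $\Phi_0$ is contained in a single $V$-class.
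\end{lem}

\begin{proof}
Fix $x$ with $b(x,\cdot)\ne0$. Let $P_x\simeq\mP^3$ be the space of points $[u:p]$ with $b(x,p)=0$. Its only unstable point is $o=[1:0]$.

Choose $y_0$ such that $c(y_0,\cdot)$ and $b(x,\cdot)$ are linearly independent. For small $\tau\ne0$, the point $(0,x,\tau y_0)$ of the slice is stable. At this point, divide the second equation in \eqref{eq:irr} by $\tau$. As $\tau\to0$, the two equations tend to
\[
b(x,p)=0,\qquad c(y_0,p)=0.
\]
Hence the plane which they define in $P_x$ is a limit of fibers over $W^\circ$. Since $c$ has rank four, we obtain in this way every plane of $P_x$ through $o$. Consequently, every line of $P_x$ which misses $o$ supports a cycle of $V$.

Let $\Lambda_x$ be the closure in $X$ of the image of $P_x\setminus\{o\}$. Two general points of $\Lambda_x$ lie on a cycle of $V$, and therefore any two points do.

The action of $\tau\in\mC^*$ takes $(x,[1:\tau p])$ to $(\tau x,[1:p])$. Letting $\tau\to0$, we see that $\Lambda_x$ contains the plane $\{b(x,p)=0\}$ of
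\[
\Pi:=\{t=0,\ x=y=0\}\simeq\mP(K)\simeq\mP^3.
\]
Any two planes of $\Pi$ meet. So any two points of $\bigcup_x\Lambda_x$ are joined by a chain of at most two cycles. This union is dense in $\Phi_0$, and the condition is closed.
\end{proof}

\begin{prop}\label{prop:none}
In Case II, no holomorphic map $q\colon X\to Q$ to a complex space has the $V$-classes as its fibers.
\end{prop}

\begin{proof}
Let $\mathbb D\subset\Sigma$ be a small disc around $w_0$ whose other points are regular. Let $\mathcal S\subset f^{-1}(\mathbb D)$ be the closed subset $\{y=0\}$. It is proper over $\mathbb D$, and its fiber over $w_0$ is $\Phi_0$.

Over $w\in\mathbb D\setminus\{w_0\}$, we have $\alpha\ne0$. So $x=0$ would imply $u=0$ by \eqref{eq:irr}, contrary to \eqref{eq:ss}. Thus $x\neq0$ and $y=0$ on $f^{-1}(w)$. The fiber of $\mathcal S$ over $w$ is therefore all of $f^{-1}(w)\simeq\mP^5\times\mP^3$.

Suppose that $q$ exists. By Lemma \ref{lem:collapse}, $q(\Phi_0)$ is a point. Choose a Stein neighborhood of this point. By properness, $q$ maps $f^{-1}(w)$ into this neighborhood for all $w\in\mathbb D\setminus\{w_0\}$ close to $w_0$. Since $f^{-1}(w)$ is compact and connected, $q$ contracts it to a point. This contradicts Proposition \ref{prop:ray} (3).
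\end{proof}

Together with Proposition \ref{prop:ray}, this proves Theorem \ref{thm:main} (2).

\begin{rem}
The family of Case II is not unsplit: a line of $P_x$ breaks when it approaches the point $o$. We do not know whether every covering unsplit family on a smooth projective variety satisfies the conditions of Theorem \ref{thm:crit}. We also do not claim that the dimensions in Theorem \ref{thm:main} are the smallest possible.
\end{rem}

\begin{thebibliography}{BCD}

\bibitem[AL]{AL} J.~Adriaenssens and L.~Le Bruyn, \textit{Local quivers and stable representations}, Comm. Algebra \textbf{31} (2003), 1777--1797.

\bibitem[Ar]{Ar} M.~Artin, \textit{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[BW]{BW} E.~Ballico and J.~Wi\'sniewski, \textit{On B\u anic\u a sheaves and Fano manifolds}, Compositio Math. \textbf{102} (1996), 313--335.

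\bibitem[BSW]{BSW} M.~Beltrametti, A.~Sommese and J.~Wi\'sniewski, \textit{Results on varieties with many lines and their applications to adjunction theory}, Lecture Notes in Math. \textbf{1507}, Springer, 1992, 16--38.

\bibitem[BCD]{BCD} L.~Bonavero, C.~Casagrande and S.~Druel, \textit{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. \textbf{9} (2007), 45--57; arXiv:math/0504056.

\bibitem[Ca]{Ca} F.~Campana, \textit{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981), 187--223.

\bibitem[Fu]{Fu} A.~Fujiki, \textit{On the blowing down of analytic spaces}, Publ. Res. Inst. Math. Sci. \textbf{10} (1974/75), 473--507.

\bibitem[HP]{HP} A.~H\"oring and T.~Peternell, \textit{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016), 217--264.

\bibitem[KS]{KS} D.~Kaplan and T.~Schedler, \textit{Nonprojective crepant resolutions of quiver varieties}, arXiv:2505.08624.

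\bibitem[Ki]{Ki} A.~King, \textit{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Ko]{Ko} J.~Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lu]{Lu} D.~Luna, \textit{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Na]{Na} N.~Nakayama, \textit{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[NO]{NO} C.~Novelli and G.~Occhetta, \textit{Manifolds covered by lines and extremal rays}, Canad. Math. Bull. \textbf{55} (2012), 799--814.

\bibitem[OR]{OR} J.~C.~Ottem and J.~V.~Rennemo, \textit{Fano varieties with torsion in the third cohomology group}, J. Reine Angew. Math. (2024).

\bibitem[RS]{RS} G.~V.~Ravindra and V.~Srinivas, \textit{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

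\bibitem[Wa]{Wa} K.~Watanabe, \textit{Positivity of the second exterior power of the tangent bundles}, arXiv:2011.01427.

\end{thebibliography}

\end{document}
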